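\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\title{Presentations and isoperimetric inequalities for big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mann and Rafi showed that many big mapping class groups have a coarsely bounded generating set. We ask whether their relations can be bounded too. For stable surfaces we prove that they always can: every such generating set admits a presentation with relators of bounded length. This is the analog of finite presentability, and to our knowledge it was known only for the hyperbolic groups in this class. We also show that the quadratic isoperimetric inequality of the finite-type theory has no general analog. If the end space is two-sided, as it is for the Jacob's ladder surface, then the Dehn function takes the value $\infty$ at every scale. In particular, these groups are not quasi-isometric to CAT(0) spaces or to coarse median spaces.
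\end{abstract}

\section{Introduction}

Throughout, $\Sigma$ is a connected, oriented surface without boundary whose fundamental group is not finitely generated. Its \emph{mapping class group} $\MCG(\Sigma)$ consists of the isotopy classes of orientation-preserving homeomorphisms. It is an uncountable Polish group, and such groups are known as \emph{big} mapping class groups.

Three classical theorems underlie the geometry of the mapping class group of a finite-type surface. The group is finitely generated, by work of Dehn. It is finitely presented, by McCool \cite{mccool} and Hatcher and Thurston \cite{ht}. Finally, it satisfies a quadratic isoperimetric inequality, by Mosher \cite{mosher}.

Rosendal's theory of coarse boundedness \cite{rosendal} allows us to ask for analogs of all three in the big setting. Mann and Rafi \cite{mr} supplied the analog of the first by determining, under a tameness hypothesis, when $\MCG(\Sigma)$ has a coarsely bounded generating set. Much is now known about the resulting word metrics, including their asymptotic dimension \cite{grv,ks}, their coarse rank and divergence \cite{bqr}, and exactly when they are hyperbolic \cite{bv}.

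Far less is known about relations. Schaffer-Cohen \cite{sc} calls a presentation \emph{coarsely bounded} if its generating set is coarsely bounded and its relators have bounded length. He obtains one for the plane minus a Cantor set as a consequence of hyperbolicity, and the same deduction applies to the other hyperbolic examples in \cite{bv}. We know of no other cases. This leaves two questions: does a coarsely bounded generating set always lead to a coarsely bounded presentation, and does such a presentation satisfy an isoperimetric inequality?

We answer the first for all \emph{stable} surfaces (Definition \ref{stable}), the class studied in \cite{bdr,grv}.

\begin{named}{Theorem \ref{presented}}
Let $\Sigma$ be a stable surface. If $\MCG(\Sigma)$ has a coarsely bounded generating set, then it has a coarsely bounded presentation.
\end{named}

The natural countable subgroups behave differently. For example, the surface Houghton group of the Jacob's ladder surface is finitely generated but not finitely presented \cite{abkl}.

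The answer to the second question is no. A finite presentation always has a finite-valued Dehn function, because it has only finitely many words of each length. With infinitely many generators this can fail, and it does so whenever the end space is \emph{two-sided} (Definition \ref{twosided}). Roughly, this means that handles or ends of some type can only be moved from one side of the surface to the other a finite number at a time.

\begin{named}{Theorem \ref{nodehn}}
Suppose that $\MCG(\Sigma)$ has a coarsely bounded generating set and that the end space of $\Sigma$ is two-sided. Then for every $R$ there is an $\ell$ such that the relations of length $\ell$ have unbounded area with respect to the set of all relators of length at most $R$.
\end{named}

This covers every surface with finitely many, and at least two, ends accumulated by genus and no others. It also covers every translatable surface with tame end space whose mapping class group is not coarsely bounded; see Corollary \ref{examples}. Two things are left undecided. We do not know whether Theorem \ref{presented} holds without stability, and we do not determine the Dehn function when the group is not hyperbolic and the end space is not two-sided.

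Our starting point is the method of \cite{sc}. There the group acts transitively on a graph of curves, and the elements that move a vertex to a neighbor are shown to be coarsely bounded by conjugating their supports away from a given compact set. That method controls the edges of a graph; here we use it to control $2$-cells.

The Jacob's ladder surface illustrates both theorems. Its mapping class group is quasi-isometric to the graph of curves separating the two ends, where adjacent curves cobound a subsurface of genus one \cite{sc}. Take two such curves cobounding a subsurface $W$ of large genus, and join them by a path through $W$. This path and its image under a high power of a pseudo-Anosov map of $W$ form a loop, whose length does not depend on the power. The loop can be filled with short loops by removing handles from $W$ one at a time. However, any filling must connect the two paths through curves that split the genus of $W$ roughly in half. Those curves trace out a path in the curve graph of $W$, so there must be many of them.

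The paper is organized as follows. Section \ref{prelim} collects the results we need from other sources. Section \ref{compact} proves a uniform simple connectivity statement on compact surfaces, using complexes of tethers much as they are used for asymptotic mapping class groups in \cite{abfpw,glu}. Section \ref{coregraph} transfers this to $\Sigma$ and obtains presentations for the stabilizers of finite sets of ends. Section \ref{bounded} shows that their generators are coarsely bounded and proves Theorem \ref{presented}. Section \ref{iso}, which is independent of Sections \ref{compact}--\ref{bounded}, proves Theorem \ref{nodehn}.

\section{Preliminaries}\label{prelim}

\subsection{Coarse boundedness and presentations}

A subset of a Polish group is \emph{coarsely bounded} if it moves each point a bounded distance in every continuous isometric action. Coarsely bounded generating sets are always taken to be symmetric and Borel.

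\begin{fact}[From \cite{rosendal}]\label{cb}
A subset $A$ of a Polish group $G$ is coarsely bounded if and only if, for each identity neighborhood $V$, we have $A\subseteq (FV)^k$ for some finite set $F$ and some $k$. If $G$ has a coarsely bounded generating set, then it has a coarsely bounded identity neighborhood, and all coarsely bounded generating sets give quasi-isometric word metrics.
\end{fact}

In that case $G$ is generated by any open subgroup together with a finite set. We will pass freely to open subgroups of finite index. By inducing actions and taking Schreier generators, one sees that such a subgroup again has a coarsely bounded generating set and is quasi-isometric to $G$.

\begin{fact}[Lemma 2.5 of \cite{sc} and its proof]\label{ms}
Let a group $H$ act transitively on the vertices of a connected graph, and let $v$ be a vertex. Then $S=\{h\in H \mid d(v,hv)\le 1\}$ generates $H$, and the orbit map is a quasi-isometry for the word metric of $S$.
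\end{fact}

Given a graph $\Gamma$, let $\Gamma_R$ be the complex obtained by attaching a $2$-cell along every closed path of length at most $R$. We call $\Gamma$ \emph{$R$-simply connected} if $\Gamma_R$ is connected and simply connected. For a Cayley graph, this says exactly that the relators of length at most $R$ give a presentation. The \emph{area} of a closed path is the least number of $2$-cells of $\Gamma_R$ needed to fill it, or $\infty$ if it cannot be filled. The \emph{Dehn function at scale $R$} assigns to $\ell$ the supremum of the areas of closed paths of length at most $\ell$. We say that $\Gamma$ \emph{satisfies an isoperimetric inequality} if this function is finite-valued for some $R$.

\begin{fact}[See Chapter 6 of \cite{cdlh} and Section III.H.2 of \cite{bh}]\label{qi}
Being $R$-simply connected for some $R$, and satisfying an isoperimetric inequality, are quasi-isometry invariants of connected graphs.
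\end{fact}

The next fact is Brown's theorem, applied to the contractible complex whose $p$-cells are the elements of $\Omega^{p+1}$.

\begin{fact}[From \cite{brown}]\label{brown}
Let $G$ act transitively on a set $\Omega$, with finitely many orbits on $\Omega^3$. Let $H$ be the stabilizer of $\omega\in\Omega$, and let the pairs $(\omega,g_1\omega),\dots,(\omega,g_k\omega)$ represent the orbits on $\Omega^2$. Then $G$ is obtained from $H$ by adjoining generators $\gamma_1,\dots,\gamma_k$, which map to $g_1,\dots,g_k$, and imposing finitely many relations together with the relations
\[ \gamma_i^{-1}x\gamma_i=\varphi_i(x) \qquad (x\in H\cap g_iHg_i^{-1}), \]
where $\varphi_i(x)=g_i^{-1}xg_i\in H$.
\end{fact}

\subsection{Stable surfaces}

Let $E$ be the space of ends of $\Sigma$. All homeomorphisms between subsets of $E$ are required to preserve the closed set of non-planar ends. We use the classification of surfaces \cite{richards} in the following form: for connected orientable surfaces with the same genus and the same finite number of boundary circles, every homeomorphism of end spaces is induced by an orientation-preserving homeomorphism of surfaces. Two disjoint homeomorphic subsurfaces of $\Sigma$, each bounded by one curve, can be exchanged by a half twist that fixes all other ends. We call this a \emph{swap}.

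For a compact subsurface $K$, let $V_K$ be the group of mapping classes that have a representative equal to the identity on $K$. These open subgroups form a neighborhood basis of the identity.

Two ends are \emph{equivalent} if they lie in the same orbit of $\MCG(\Sigma)$. By swapping, this happens exactly when some homeomorphism between clopen neighborhoods takes one to the other. We write $\Acc(z)$ for the set of accumulation points of the orbit of $z$, which is closed and invariant. An end is \emph{special} if its orbit is finite.

\begin{defn}[\cite{mr}, in the form given in \cite{bdr}]\label{stable}
A clopen neighborhood $U$ of an end $x$ is \emph{stable} if every clopen neighborhood $U'\subseteq U$ of $x$ is the image of $U$ under a homeomorphism fixing $x$. The surface is \emph{stable} if every end has a stable neighborhood.
\end{defn}

A \emph{cap about $x$} is a closed subsurface bounded by one curve, whose end space is a stable neighborhood of $x$, and which has genus zero if $x$ is planar. We call $x$ its \emph{center}, and regard the choice of center as part of the cap. The following observations are essentially contained in \cite{mr}.

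\begin{lemma}\label{caps}
Let $\Sigma$ be stable.
\begin{enumerate}
\item Caps about equivalent ends are homeomorphic by a map matching their centers.
\item If $z\ne x$ is an end of a cap about $x$, then $x\in\Acc(z)$. Conversely, if $x\in \Acc(z)$, then joining disjoint caps about $x$ and $z$ by a band gives a cap about $x$.
\item Every clopen subset of $E$ is a finite disjoint union of stable neighborhoods. Every compact subsurface lies in a compact connected subsurface whose complementary components are caps. In both statements the centers may be chosen to include any given finite set of ends.
\end{enumerate}
\end{lemma}
\begin{proof}
Equivalent ends have arbitrarily small homeomorphic neighborhoods, so (1) follows from stability and the classification of surfaces.

For (2), let $U$ be the end space of the cap about $x$. Every smaller clopen neighborhood of $x$ is a copy of $U$, so it contains an end other than $x$ that is equivalent to $z$. Conversely, if $x\in\Acc(z)$, then $U\setminus\{x\}$ contains a clopen copy $Z'$ of a given stable neighborhood $Z$ of $z$. Hence $U\sqcup Z\cong (U\setminus Z')\sqcup Z'=U$ by a map fixing $x$. If $x$ is planar then so is $z$, and the genus remains zero.

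For (3), take a finite cover by stable neighborhoods with distinct centers, including the given ends. Shrink them to a clopen partition in which each keeps its center; they are still stable. For the second statement, first enlarge the subsurface so that its boundary curves separate and its complementary components are non-compact. Then cut each component along such a partition, and absorb the finite genus of the pieces with planar center into the compact part.
\end{proof}

By (2), a cap contains no special end other than possibly its center. In particular there are only finitely many special ends. We need one consequence of the classification of Mann and Rafi.

\begin{fact}[From Theorem 1.4 of \cite{mr}]\label{mrfact}
Suppose that $\MCG(\Sigma)$ has a coarsely bounded identity neighborhood but is not coarsely bounded. Then every special end $x$ has a clopen neighborhood $N_x\subseteq E$ such that each neighborhood of $x$ has a translate containing $N_x$.
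\end{fact}

\subsection{Tethers}

Let $L$ be a compact connected oriented surface with a distinguished boundary component $\partial$. Suppose that $m$ other boundary components have been chosen, which we call \emph{holes}. A \emph{tether to a hole} is an arc from a marked point of $\partial$ to that hole. A \emph{tethered handle} is a pair of curves crossing once, together with an arc joining it to $\partial$. Each kind of tether forms a simplicial complex, whose simplices are the isotopy classes of systems that are disjoint away from $\partial$ and use no hole twice.

\begin{fact}\label{tetherfact}
The complex of tethers to $m$ holes is $(m-2)$-connected \cite[Proposition 7.2]{hw}. The complex of tethered handles, called tethered chains in \cite{hv}, is $(g-3)/2$-connected, where $g$ is the genus of $L$ \cite[Section 6]{hv}.
\end{fact}

\begin{lemma}\label{tethers}
Allow the tethers to start on any member of a nonempty set of boundary components other than the holes. If $m\ge5$, respectively $g\ge 5$, then the resulting complex $D$ is connected and simply connected.
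\end{lemma}
\begin{proof}
Let $D'$ be the subcomplex of tethers starting on one fixed member of the set. It is simply connected by Fact \ref{tetherfact}. Apply the same fact to the surface cut along one or two tethers. It shows that the link of a vertex outside $D'$ meets $D'$ in a connected complex, and that the link of an edge outside $D'$ meets $D'$. Thus $D$ is connected. Given a loop in $D$, insert a vertex of $D'$ between any two consecutive vertices outside $D'$. Then replace each vertex outside $D'$ by a path of $D'$ in its link. This homotopes the loop into $D'$.
\end{proof}

\section{Cores in compact surfaces}\label{compact}

In Sections \ref{compact}--\ref{bounded} the surface $\Sigma$ is stable.

\begin{defn}
A \emph{frame} $(T,K)$ consists of a compact connected subsurface $K\subseteq\Sigma$ with $\chi(K)<0$ whose complementary components are caps, together with the set $T$ of their centers. The cap about $t\in T$ is the \emph{room} $A_t$.
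\end{defn}

Fix a frame, and let $P_0\subseteq T$ be the set of its non-planar ends. We first describe the larger compact subsurfaces of $\Sigma$ in a way that records only finitely much information about their complements.

\begin{defn}
A \emph{model} is a compact connected oriented surface $L$ with one boundary component $\partial_t$ for each $t\in T$. Its other boundary components are called \emph{holes}, and each hole $i$ is labeled by a nonempty set $P_i\subseteq T$. We require $g(L)\ge g(K)$, with equality if $P_0=\emptyset$.

An \emph{embedding of models} $M\to L$ is an orientation-preserving embedding that takes holes to holes with the same label and satisfies the following. For each $t\in T$, the image of $\partial_t$ is an interior curve cutting off a subsurface $R_t$ outside the image of $M$. This subsurface contains $\partial_t L$ and no other $\partial_{t'}L$, contains a hole $i$ only if $t\in P_i$, and has genus zero unless $t\in P_0$.

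A \emph{core} of $L$ is an isotopy class of embeddings of models $K\to L$.
\end{defn}

Every model has a core, and embeddings of models can be composed. Since $\chi(K)<0$, two embeddings of $K$ in a $\pi_1$-injective subsurface are isotopic there as soon as they are isotopic in the ambient surface. We may therefore regard the cores of an embedded model $M\subseteq L$ as cores of $L$.

The \emph{objects} of $L$ are its holes together with $g(L)-g(K)$ handles, and the \emph{size} of $L$ is the number of objects. There are finitely many models of each size. Two objects are of the same \emph{kind} if both are handles, or both are holes with the same label.

Suppose that $L$ has at least five objects of some kind. Let $D(L)$ be the complex of tethers to objects of that kind, starting on the components $\partial_t$ with $t\in P_0$ for handles and $t\in P_i$ for holes. It is connected and simply connected by Lemma \ref{tethers}. Let $\sigma$ be a simplex with at most three vertices. Deleting a regular neighborhood of $\sigma$, of the holes it reaches, and of all the $\partial_t$ leaves an embedded model $L_\sigma$ of smaller size.

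Now let $\cL$ be a list of triples $(M,\iota,\iota')$, where $\iota$ and $\iota'$ are cores of a model $M$. Let $\cX(L)$ be the graph whose vertices are the cores of $L$, with an edge from $e\iota$ to $e\iota'$ for every $(M,\iota,\iota')\in\cL$ and every embedding of models $e\colon M\to L$. If $M$ is embedded in $L$, then $\cX(M)$ is a subgraph of $\cX(L)$.

\begin{prop}\label{uniform}
There are a finite list $\cL$ and a constant $R$ such that $\cX(L)$ is $R$-simply connected for every model $L$.
\end{prop}
\begin{proof}
Let $\PMod(L)$ be the group of mapping classes preserving each boundary component of $L$. It is finitely presented. By change of coordinates, it has finitely many orbits of cores, and finitely many orbits of embeddings of any given model. The stabilizer of a core is generated by mapping classes of the subsurfaces $R_t$, so it is finitely generated.

We first arrange connectedness. Choose $c$ so that every model of size greater than $c$ has five objects of one kind. If $L$ has size at most $c$, then finitely many $\PMod(L)$-orbits of edges suffice to connect its cores, because $\PMod(L)$ is finitely generated. Let $\cL$ consist of representatives of these orbits, for all such $L$.

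For larger $L$ we induct on size. All the objects of $L$ lie in the subsurfaces $R_t$ cut off by any given core. Thus each core belongs to $\cX(L_v)$ for some vertex $v$ of $D(L)$, and this graph is connected by induction. If $v$ and $w$ span an edge $\sigma$, then $\cX(L_v)$ and $\cX(L_w)$ both contain $\cX(L_\sigma)$. Since $D(L)$ is connected, so is $\cX(L)$.

Next we choose $R$. Let $c'$ be such that every model of size greater than $c'$ has at least $c+5$ objects of one kind. For any model $L$, consider the group of all lifts of elements of $\PMod(L)$ to the universal cover of $\cX(L)$. It acts with finitely many orbits of vertices and edges, and with finitely generated vertex stabilizers, so it is finitely generated. Its quotient $\PMod(L)$ is finitely presented, so the kernel $\pi_1(\cX(L))$ is the normal closure of finitely many elements. Hence $\cX(L)$ is $R$-simply connected for some $R$. Fix an $R$ that works for all models of size at most $c'$.

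Finally, let $L$ have size greater than $c'$, and assume that this $R$ works for all smaller models. Form $D(L)$ using a kind with at least $c+5$ objects. We make two observations.
\begin{enumerate}
\item Every edge of $\cX(L)$ lies in some $\cX(L_v)$. Indeed, it comes from an embedded model of size at most $c$, so one of the subsurfaces $R_t$ outside that model contains an object of our kind, and therefore a tether to it.
\item If a core lies in both $\cX(L_v)$ and $\cX(L_w)$, then $v$ and $w$ are joined in $D(L)$ by a path of edges $\sigma$ such that the core lies in each $\cX(L_\sigma)$. Indeed, the tethers disjoint from the core form the join of the tether complexes of its subsurfaces $R_t$. If two of these complexes are nonempty, the join is connected. Otherwise one $R_t$ contains all the objects of our kind, and Fact \ref{tetherfact} applies.
\end{enumerate}
Consequently any loop $\gamma$ in $\cX(L)$ is a cyclic concatenation of possibly constant paths $\gamma_i\subseteq \cX(L_{v_i})$, such that $v_i$ and $v_{i+1}$ span a simplex $\sigma_i$ and the common endpoint of $\gamma_i$ and $\gamma_{i+1}$ lies in $\cX(L_{\sigma_i})$.

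Define a map $\psi$ from the barycentric subdivision of the $2$-skeleton of $D(L)$ to $\cX(L)_R$ as follows. Send the barycenter of $\sigma$ to a core of $L_\sigma$, and send the edge corresponding to $\tau\subset\sigma$ to a path in $\cX(L_\tau)$. The boundary of a triangle $v\subset\tau\subset\sigma$ then maps into $\cX(L_v)$, so by induction $\psi$ extends over the triangle.

Join the common endpoint of $\gamma_i$ and $\gamma_{i+1}$ to $\psi(\sigma_i)$ inside $\cX(L_{\sigma_i})$. We see that $\gamma$ differs from the $\psi$-image of the loop $(v_i)$ by loops lying in the graphs $\cX(L_{v_i})$, and these are null-homotopic by induction. Since $D(L)$ is simply connected, $\gamma$ is null-homotopic too.
\end{proof}

From now on, each frame comes with a list $\cL$ as in Proposition \ref{uniform}.

\section{The core graph}\label{coregraph}

We now place our models back in $\Sigma$. Let $G_T$ be the group of mapping classes fixing every end in $T$. For $z\in E\setminus T$ put $P(z)=\Acc(z)\cap T$. This set is nonempty by Lemma \ref{caps}, since $z$ lies in some room.

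\begin{defn}
A \emph{realization} of a model $L$ is an orientation-preserving embedding $j\colon L\to\Sigma$ such that $j(\partial_t)$ bounds a cap about $t$, and the image of each hole $i$ bounds a cap about an end $z_i\notin T$ with $P(z_i)=P_i$. These caps are required to make up the complement of $j(L)$.
\end{defn}

Lemma \ref{caps} has three immediate consequences. An embedding of models followed by a realization is a realization. Conversely, any realization of $K$ inside $j(L)$ is the image of a core of $L$. Finally, two realizations of $L$ whose corresponding centers $z_i$ are equivalent differ by an element of $G_T$.

\begin{defn}
The \emph{core graph} $Y=Y(T,K)$ has as its vertices the isotopy classes of realizations of $K$. It has an edge from $j\iota$ to $j\iota'$ whenever $(M,\iota,\iota')\in\cL$ and $j$ is a realization of $M$. We denote by $\iota_0$ the inclusion of $K$, and put
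\[ S(T,K)=\{g\in G_T\mid d_Y(\iota_0,g\iota_0)\le 1\}. \]
\end{defn}

The group $G_T$ acts transitively on the vertices of $Y$, and each realization of a model $L$ identifies $\cX(L)$ with a subgraph of $Y$.

\begin{prop}\label{stabpres}
The graph $Y$ is $R'$-simply connected for some $R'$. Hence $G_T$ has a presentation over $S(T,K)$ with relators of bounded length.
\end{prop}
\begin{proof}
An \emph{expansion} of a realized model enlarges it into one of its caps in one of two ways. We either add a pair of pants, splitting off a new cap that misses the old center, or add a torus with two boundary components. The result is a realized model whose size is larger by one.

Any finite collection of realized models has a common iterated expansion. To see this, use Lemma \ref{caps}(3) to find a realized model that contains them all and whose centers include all of theirs. Inside each old cap we can then split off the new caps and the handles one at a time, and what remains is always a cap about the old center. In particular, any two vertices of $Y$ lie in a common subgraph $\cX(L)$, so $Y$ is connected.

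Let $L^+$ be an expansion of $L$, and consider an edge of $\cX(L)$ coming from a triple $(M,\iota,\iota')\in\cL$ with $M$ embedded in $L$. If the expansion does not take place at a hole of $M$, then $M$ is embedded in $L^+$ and our edge is an edge of $\cX(L^+)$. Otherwise $M$ itself expands to a model $M^+$ embedded in $L^+$, and $\iota,\iota'$ are cores of $M^+$. There are only finitely many possibilities for the triple $(M^+,\iota,\iota')$ up to homeomorphism. So $\iota$ and $\iota'$ are joined in $\cX(M^+)$ by a path of length at most some constant $R_1$. In either case, the edge is homotopic in $Y_{R_1+1}$, relative to its endpoints, to a path in $\cX(L^+)$.

Now take any loop in $Y$, and a common iterated expansion $L$ of the realized models that define its edges. Applying the last paragraph repeatedly homotopes the loop into $\cX(L)$, which is $R$-simply connected. So $R'=\max(R,R_1+1)$ works. The second statement follows from Facts \ref{ms} and \ref{qi}.
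\end{proof}

We will also need to compare different frames.

\begin{lemma}\label{compare}
Let $(T',K')$ be a frame with $T\subseteq T'$ and $g(K')=g(K)$. Then the elements of $S(T',K')$ have bounded word length with respect to $S(T,K)$.
\end{lemma}
\begin{proof}
Any model for $(T',K')$ becomes a model for $(T,K)$ if we intersect the labels of its holes with $T$ and regard $\partial_{t'}$, for $t'\in T'\setminus T$, as a hole labeled $P(t')$. Realizations remain realizations. In particular $K'$ is a realized model for $(T,K)$; let $\kappa\colon K\to K'$ be one of its cores.

Let $g\in S(T',K')$. Either $g$ fixes the inclusion of $K'$, in which case $g\kappa=\kappa$, or the pair $\{\kappa,g\kappa\}$ has the form $\{j\iota\kappa,j\iota'\kappa\}$ for one of the finitely many triples $(M,\iota,\iota')$ in the list for $(T',K')$. The cores $\iota\kappa$ and $\iota'\kappa$ are joined in $\cX(M)$ by a path that does not depend on $j$. Thus $d_Y(\kappa,g\kappa)$ is bounded, and so is $d_Y(\iota_0,g\iota_0)$.
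\end{proof}

\section{Coarsely bounded presentations}\label{bounded}

The edges of $Y$ may fall into infinitely many orbits, since a hole can be filled by caps of infinitely many types. It is therefore not automatic that $S(T,K)$ is coarsely bounded, and this is what we prove next.

Assume that $\MCG(\Sigma)$ has a coarsely bounded generating set but is not coarsely bounded. Let $G$ be the open subgroup of finite index that fixes every special end. By swapping, equivalent non-special ends lie in the same $G$-orbit. The set $T$ of any frame contains all the special ends, so $G_T$ and $V_K$ are contained in $G$.

\begin{lemma}\label{goodframe}
There is a frame $(T,K)$ such that $V_K$ is coarsely bounded and $|P(z)|\ge2$ for every $z\in E\setminus T$.
\end{lemma}
\begin{proof}
Choose a frame with $K$ so large that $V_K$ is coarsely bounded, and that the end space of each room is either contained in or disjoint from each set $N_x$ of Fact \ref{mrfact}. By cutting further caps out of the rooms, arrange that each non-special end of $T$ is equivalent to another end of $T$.

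Let $z\notin T$ lie in the room $A_t$, so that $t\in P(z)$. If $t$ is not special, then $P(z)$ also contains the other ends of $T$ equivalent to $t$. Suppose that $t$ is special. For any $n$, some neighborhood of $t$ misses $n$ points of the orbit of $z$ in $N_t$. A mapping class taking this neighborhood over $N_t$ takes those $n$ points outside $N_t$. So the orbit of $z$ accumulates at some $y\notin N_t$. The center $t'$ of the room containing $y$ is distinct from $t$ and lies in the closure of the orbit of $y$. Hence $t'\in P(z)$.
\end{proof}

Fix such a frame, let $V=V_K$, and choose a finite symmetric set $F$ such that $V\cup F$ generates $G$. Let $X$ be the graph with vertex set $G/V$ and an edge from $gV$ to $gfV$ for all $g\in G$ and $f\in F$. By Fact \ref{ms} it is quasi-isometric to $G$. We write $d$ for its metric. A coset $gV$ is the same thing as the isotopy class of the embedding $g|_K$, so every vertex of $Y$ is a vertex of $X$.

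We begin with the cost of moving a single cap between rooms. Let $K^\circ$ be $K$ minus an open disk, and choose disjoint arcs $b_t$ from the new boundary component to each $\partial_t$. Let $\iota_t\colon K\to K^\circ$ be obtained from the identity of $K$ by pushing $\partial_t$ along $b_t$ until it has passed over the disk. Then $\iota_s$ and $\iota_t$ agree outside a thin band around $b_s$, $b_t$ and the disk.

For $z\notin T$, make $K^\circ$ a model by labeling its hole $P(z)$. Let $j$ be a realization that fills the hole with a cap about an end equivalent to $z$, and define
\[ d_z(s,t)=d(j\iota_s,j\iota_t)\qquad (s,t\in P(z)). \]
This number does not depend on $j$, depends on $z$ only through its orbit, and satisfies the triangle inequality.

\begin{lemma}\label{onehole}
The numbers $d_z(s,t)$ are bounded independently of $z$, $s$ and $t$.
\end{lemma}
\begin{proof}
For $f\in F$ and distinct $r,r'\in T$, consider the clopen set of ends of $A_r$ that $f$ sends into $A_{r'}$. It contains no special end, since $f$ fixes those. Partition it into stable neighborhoods, and call their centers \emph{units}. There are finitely many units in all. We may ignore the finitely many orbits of ends $z$ that are equivalent to a unit or to an end of $T$.

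Let $z$ be any other end and let $s,t\in P(z)$. Some $g\in G$ takes a point of the orbit of $z$ in $A_s$ to a point in $A_t$. Write $g$ as a word in $V\cup F$ and follow this point. Every room it visits has its center in $P(z)$. Elements of $V$ preserve the end space of each room, so the point changes rooms only when a letter $f\in F$ is applied. If it then passes from $A_r$ to $A_{r'}$, it lies in the stable neighborhood of a unit $u$ such that $u\in A_r$ and $f(u)\in A_{r'}$. By Lemma \ref{caps} we have $u\in\Acc(z)$. After deleting repeated rooms there are fewer than $|T|$ such steps. It therefore suffices to fix $r,r',f,u$ and to bound $d_z(r,r')$ over all our ends $z$ with $u\in\Acc(z)$.

Choose caps $U\subseteq A_r$ about $u$ and $U'\subseteq A_{r'}$ about $f(u)$. We can take them so small that infinitely many points of the orbit of $u$ lie outside both. Indeed, $\Acc(u)$ is nonempty and invariant, so it cannot be contained in $\{u,f(u)\}$, which is a proper subset of an infinite orbit. Join $U$ to $U'$ by a band that crosses $K$ once, along $b_r\cup b_{r'}$. Call the resulting subsurface $B$, and let $G_B$ be the group of mapping classes supported in it.

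The group $G_B$ is coarsely bounded, by the conjugation argument of \cite{sc}. Some room contains two points of the orbit of $u$ outside $B$, and hence a copy of $B$ that is disjoint from both $B$ and $K$. Swapping $B$ with this copy conjugates $G_B$ into $V$.

Now choose a small cap $Z\subseteq U$ about an end equivalent to $z$, missing $u$ and $T$. Join $Z$ to $K$ by an arc in $B$. Adding a neighborhood of this arc and of $\partial Z$ to $K$ gives a realization $j$ of $K^\circ$, which we parametrize so that $j\iota_r=\iota_0$ and so that $j\iota_r$ and $j\iota_{r'}$ agree outside $B$. The image of each of these embeddings meets $B$ in a rectangle that cuts $B$ in two. For $j\iota_r$, the two pieces are caps about $u$ and $f(u)$. For $j\iota_{r'}$, the cap $Z$ has been removed from the first piece and attached to the second. As $f(u)\in\Acc(z)$, the pieces are still caps about $u$ and $f(u)$, by Lemma \ref{caps}. Hence $j\iota_{r'}=h\iota_0$ for some $h\in G_B$. Thus $d_z(r,r')$ is at most the diameter of the orbit $G_B\iota_0$, which is finite and independent of $z$.
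\end{proof}

\begin{lemma}\label{manyholes}
Let $\iota$ and $\iota'$ be cores of a model $L$. Then $d(j\iota,j\iota')$ is bounded as $j$ ranges over the realizations of $L$. In particular, $S(T,K)$ is coarsely bounded in $G$.
\end{lemma}
\begin{proof}
We induct on the number of holes. If there are none, all realizations of $L$ lie in one $G$-orbit. Otherwise fix a hole $i$. We may assume that $L$ has a realization, so $|P_i|\ge2$ by Lemma \ref{goodframe}.

Consider the arcs $a$ from this hole to the components $\partial_t$ with $t\in P_i$, with endpoints free to slide. Cutting along such an arc gives an embedded model $L_a$ with one hole fewer, and every core of $L$ is a core of some $L_a$. By the usual surgery argument, any two such arcs are joined by a sequence in which consecutive arcs are disjoint.

We can arrange that consecutive arcs also end on different components. For if disjoint arcs $a,a'$ both end on $\partial_s$, pick $t\in P_i\setminus\{s\}$. Every component of $L\setminus(a\cup a')$ touches the hole, so we can insert an arc to $\partial_t$ disjoint from both.

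By induction, any two given cores of the same $L_a$ are a bounded distance apart over all realizations. It remains to find, for disjoint arcs $a$ to $\partial_s$ and $a'$ to $\partial_t$ with $s\neq t$, one core of $L_a$ and one core of $L_{a'}$ with this property. The union $a\cup a'$ does not separate $L$. We can therefore tether all the other objects of $L$ disjointly in its complement. Cutting along these tethers leaves an embedded model of size one, which by change of coordinates is a copy of $K^\circ$ with $a,a'$ corresponding to $b_s,b_t$. Its cores $\iota_s$ and $\iota_t$ are cores of $L_a$ and $L_{a'}$, and Lemma \ref{onehole} bounds the distance between them.

Applying the result to the finitely many triples in $\cL$ shows that $S(T,K)$ moves $\iota_0$ a bounded distance in $X$. So it is coarsely bounded.
\end{proof}

It remains to pass from $G_T$, which may have uncountable index, to the whole group.

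\begin{theorem}\label{presented}
Let $\Sigma$ be a stable surface. If $\MCG(\Sigma)$ has a coarsely bounded generating set, then it has a coarsely bounded presentation.
\end{theorem}
\begin{proof}
If the group is coarsely bounded, its multiplication table is such a presentation. Otherwise let $G$ and $(T,K)$ be as above. By Facts \ref{cb} and \ref{qi}, it suffices to treat $G$.

Order $T$, and let $\Omega$ be the $G$-orbit of the resulting tuple $\omega$ of ends. Two equivalent non-special ends can be exchanged by a swap that fixes any given finite set of other ends. It follows that the $G$-orbit of a tuple of ends is determined by the orbits of its entries and by which entries coincide. Hence $G$ has finitely many orbits on $\Omega^3$, and Fact \ref{brown} applies with $H=G_T$.

Let $S=S(T,K)\cup\{g_1^{\pm1},\dots,g_k^{\pm1}\}$. This set generates $G$, and it is coarsely bounded by Lemma \ref{manyholes}. It is Borel, since $S(T,K)$ is open in the closed subgroup $G_T$. By Proposition \ref{stabpres}, the relations of $H$ follow from relators of bounded length.

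This leaves the relations $\gamma_i^{-1}x\gamma_i=\varphi_i(x)$, where $x$ ranges over $G_{T_i}$ with $T_i=T\cup g_iT$. Cutting small caps out of the rooms of $K$ gives a frame $(T_i,K_i)$ with $g(K_i)=g(K)$. By Proposition \ref{stabpres}, the set $S(T_i,K_i)$ generates $G_{T_i}$, so it is enough to impose the relations for $x$ in this set. Both frames $(T_i,K_i)$ and $(g_i^{-1}T_i,g_i^{-1}K_i)$ satisfy the hypotheses of Lemma \ref{compare}. If we give the second the list transported from the first, that lemma shows that $x$ and $\varphi_i(x)$ have bounded length in $S(T,K)$. Thus these relations have bounded length as well.
\end{proof}

\section{Isoperimetric inequalities}\label{iso}

In this section $\Sigma$ need not be stable. The following definition is adapted from Grant, Rafi, and Verberne \cite{grv}, who use two-sidedness to detect shift maps with unbounded orbits.

\begin{defn}\label{twosided}
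The end space of $\Sigma$ is \emph{two-sided} if there is a partition $C=C_-\sqcup C_+$ into nonempty closed sets, each preserved by a finite-index subgroup of $\MCG(\Sigma)$, where $C$ is either
\begin{enumerate}
\item the set of non-planar ends, or
\item the set $\Acc(z)$, for an end $z$ whose orbit is disjoint from $\Acc(z)$.
\end{enumerate}
\end{defn}

Assume that this holds and that $\MCG(\Sigma)$ has a coarsely bounded generating set. Now let $G$ be the stabilizer of $C_-$, an open subgroup of finite index. Choose a curve $\alpha$ separating $C_-$ from $C_+$. Every translate $g\alpha$ with $g\in G$ does the same, and we call its sides \emph{negative} and \emph{positive} accordingly. Choose a compact subsurface $K\supseteq\alpha$ such that $V=V_K$ is coarsely bounded, and a finite symmetric set $F$ such that $S=V\cup F$ generates $G$.

We measure how much crosses $\alpha$ by a rank, in the spirit of the flux homomorphisms of \cite{apv}. In case (1), let $H$ be the quotient of $H_1(\Sigma;\mathbb R)$ by the radical of the intersection form. In case (2), let $H$ be the real vector space with basis the orbit of $z$. A subsurface $B$ determines a subspace $H(B)$, spanned by its homology or by its ends in that orbit. In both cases $H$ is the direct sum of the subspaces determined by the two sides of $g\alpha$; in case (1) this is because they are orthogonal for a nondegenerate form. Let $p_g$ be the projection onto the negative summand, so that $p_g=gp_1g^{-1}$.

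\begin{lemma}\label{rank}
There is a $\lambda\ge1$ such that $\rank(p_g-p_{gs})\le\lambda$ for all $g\in G$ and $s\in S$.
\end{lemma}
\begin{proof}
We may take $g=1$. If $s\in V$ the two projections are equal, so it suffices to show that the rank is finite for each $s\in F$. Take a compact connected subsurface with separating boundary curves that contains $\alpha\cup s\alpha$. A complementary component $B$ that has an end in $C$ lies on the same side of both curves, so the projections agree on $H(B)$. Every other component has finite genus in case (1), and contains finitely many points of the orbit of $z$ in case (2). Hence the projections agree on a subspace of finite codimension.
\end{proof}

\begin{theorem}\label{nodehn}
Suppose that $\MCG(\Sigma)$ has a coarsely bounded generating set and that the end space of $\Sigma$ is two-sided. Then for every $R$ there is an $\ell$ such that the relations of length $\ell$ have unbounded area with respect to the set of all relators of length at most $R$. That is, $\MCG(\Sigma)$ satisfies no isoperimetric inequality.
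\end{theorem}
\begin{proof}
By Fact \ref{qi} we may work in the Cayley graph $\Gamma$ of $G$ with respect to $S$. Fix $R\ge1$ and an integer $k>\lambda R$.

We first choose a subsurface $B$ on the positive side of $\alpha$, disjoint from $K$, bounded by one curve, with no end in $C$, and with $\dim H(B)=2k$. In case (1), let $B$ be compact of genus $k$, and put $W=B$. In case (2), take $2k$ points of the orbit of $z$ near a point of $C_+$. Choose small disjoint neighborhoods of them, each bounded by one curve and containing no other point of the orbit and no point of $C$. Let $B$ be the union of these neighborhoods with a sphere $W$ that has $2k+1$ boundary components.

In both cases, if the neighborhoods are small enough, there is a homeomorphic copy $B'$ of $B$ near $C_-$, on the negative side of $\alpha$ and disjoint from $K$. Let $h\in G$ swap $B'$ and $B$. Let $\phi$ be supported on $W$ and pseudo-Anosov there. Both $\phi$ and $h^{-1}\phi h$ lie in $V$.

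For $g\in G$, let $\delta(g)$ be the rank of $p_g$ restricted to $H(B)$. Then $\delta(1)=0$ and $\delta(h)=2k$. By Lemma \ref{rank}, $\delta$ changes by at most $\lambda$ along each edge of $\Gamma$. Since $\phi$ preserves $H(B)$, we have $\delta(\phi g)=\delta(g)$.

If $g\alpha$ can be isotoped off $W$, then it can be isotoped off $B$, because it separates $C_-$ from $C_+$. In that case $\delta(g)$ is $0$ or $2k$. So whenever $0<\delta(g)<2k$, the curve $g\alpha$ has a nonempty subsurface projection to the curve graph of $W$ \cite{mm2}. Let $\rho(g)$ be the distance from this projection to a fixed vertex $o$, and set $\rho(g)=0$ for all other $g$.

The intersection numbers $i(g\alpha,gs\alpha)=i(\alpha,s\alpha)$ are bounded for $s\in S$. Curves with bounded intersection number have projections a bounded distance apart. Hence there is a $Q\ge1$ such that $|\rho(g)-\rho(gs)|\le Q$ whenever $\delta(g)$ and $\delta(gs)$ both lie strictly between $0$ and $2k$.

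Let $\theta(g)=1$ if $\delta(g)\ge k$, and $\theta(g)=0$ otherwise. Define a $1$-cochain on $\Gamma$ by
\[ c(g,g')=\bigl(\theta(g')-\theta(g)\bigr)\bigl(\rho(g)+\rho(g')\bigr). \]
We claim that $|c(\gamma)|\le 2QR^2$ for every closed path $\gamma$ of length at most $R$. If $\theta$ is constant on $\gamma$, then $c(\gamma)=0$. Otherwise $|\delta-k|\le\lambda R<k$ at every vertex of $\gamma$, so $\rho$ varies by at most $QR$ along $\gamma$. The increments of $\theta$ sum to zero, so we may subtract a constant from $\rho$ without changing $c(\gamma)$, and the claim follows. Consequently every closed path $\gamma$ has area at least $|c(\gamma)|/(2QR^2)$.

Choose a path $1=h_0,h_1,\dots,h_m=h$ in $\Gamma$. Since $\phi^N$ and $h^{-1}\phi^{-N}h$ lie in $V\subseteq S$, the sequence
\[ 1,\ \phi^Nh_0,\ \phi^Nh_1,\ \dots,\ \phi^Nh_m,\ h_m,\ h_{m-1},\ \dots,\ h_0 \]
is a closed path $\gamma_N$ of length $\ell=2m+2$, for every $N\ge 1$. Using $\theta(\phi^Ng)=\theta(g)$, we find
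\[ c(\gamma_N)=\sum_{i=1}^m\bigl(\theta(h_i)-\theta(h_{i-1})\bigr)\bigl(\rho(\phi^Nh_{i-1})+\rho(\phi^Nh_i)-\rho(h_{i-1})-\rho(h_i)\bigr). \]
In each nonzero term, both $h_{i-1}\alpha$ and $h_i\alpha$ have nonempty projection to $W$. By equivariance of projection, the second factor is $2d_W(o,\phi^No)+O(1)$, where $d_W$ is the distance in the curve graph of $W$ and the error is bounded independently of $N$. The first factors sum to $\theta(h)-\theta(1)=1$. Therefore
\[ c(\gamma_N)=2d_W(o,\phi^No)+O(1). \]
This tends to infinity, because pseudo-Anosov maps have positive translation length on the curve graph \cite{mm1}. So the areas of the paths $\gamma_N$ are unbounded.
\end{proof}

\subsection{Some consequences}

Recall from \cite{sc} that $\Sigma$ is \emph{translatable} if some mapping class pushes every curve toward one end $e_+$, while its inverse pushes every curve toward a different end $e_-$.

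\begin{cor}\label{examples}
The group $\MCG(\Sigma)$ satisfies no isoperimetric inequality in either of the following cases.
\begin{enumerate}
\item $\Sigma$ has exactly $n$ ends, where $2\le n<\infty$, and all are non-planar.
\item $\Sigma$ is translatable with tame end space, and $\MCG(\Sigma)$ is not coarsely bounded.
\end{enumerate}
In the first case, and in the second if $\Sigma$ is stable, it nevertheless has a coarsely bounded presentation.
\end{cor}
\begin{proof}
These groups have coarsely bounded generating sets by \cite{mr} and \cite{sc}. In the first case the surface is stable, and any partition of its ends into two nonempty sets is two-sided.

In the second case, Sections 3 and 4 of \cite{sc} show that $\Sigma$ is a bi-infinite chain of copies of one subsurface. They also show that, unless the group is coarsely bounded, this subsurface either has finite positive genus or has an end $z$ whose orbit meets it in a finite set. Accordingly, either the set of non-planar ends or the set $\Acc(z)$ equals $\{e_-,e_+\}$, and the end space is two-sided. Now apply Theorems \ref{presented} and \ref{nodehn}.
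\end{proof}

Mapping class groups of finite-type surfaces are coarse median spaces \cite{bowditch}. Infinite coarse rank does not by itself exclude such a structure in the big setting, as the infinite-dimensional cube shows. Theorem \ref{nodehn} does exclude it.

\begin{cor}
Under the hypotheses of Theorem \ref{nodehn}, the group $\MCG(\Sigma)$ is not quasi-isometric to a CAT(0) space, a normed vector space, or a geodesic coarse median space of any rank, finite or infinite. The same holds for the translatable curve graph of \cite{sc} whenever that graph has infinite diameter.
\end{cor}
\begin{proof}
Each of these spaces is quasi-isometric to a graph satisfying a quadratic isoperimetric inequality. For the first two this follows by coning a loop to a point along geodesics or line segments, and for the third it is proved in Section 8 of \cite{bowditch}. Now apply Fact \ref{qi}. The last statement follows from Corollary \ref{examples}, since the translatable curve graph is quasi-isometric to the group \cite{sc}.
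\end{proof}

\end{document}
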